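\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\CWT}{CWT}
\DeclareMathOperator{\ASEP}{ASEP}
\DeclareMathOperator{\Ct}{Ct}
\newcommand{\E}{\mathcal E}
\newcommand{\Sym}{\mathcal S}
\newcommand{\bb}{\mathbf b}

\title[Cylindric window tableaux and the ASEP on a ring]{Cylindric window tableaux and the correlations of the multispecies ASEP on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corteel, Mandelshtam and Williams wrote each stationary probability of the two-species asymmetric simple exclusion process (ASEP) on a ring as a sum over cylindric rhombic tableaux. Multiline queues do the same for any number of species. Both formulas describe all $n$ sites at once, and their size grows exponentially with $n$. We define \emph{cylindric window tableaux}, which give the probability that $m$ consecutive sites show a prescribed word, for every $m\le n$, any number of species, and general asymmetry $t$. The number of terms, and the number of factors in each term, is bounded in terms of $m$ alone. Thus every local correlation function has a closed form, which for $t>0$ was previously available for $m\le2$. The formula comes from an identity for Macdonald polynomials with general $q$, $t$ and $x_1,\dots,x_n$. For sites at arbitrary distances we deduce contour integrals for all joint $t$-moments of the height functions.
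\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the multispecies ASEP on a ring, each of $n$ sites holds a letter from $\{0,1,\dots,N\}$, and neighboring letters are exchanged at rate $1$ or $t$ according to their order. Cantini, de Gier and Wheeler \cite{CGW} showed that the stationary weights are specializations of polynomials $F_\mu(x;q,t)$ whose sum is the Macdonald polynomial $P_\lambda$. For $N=2$, Corteel, Mandelshtam and Williams \cite{CRT} expressed these weights and polynomials as sums over cylindric rhombic tableaux.

This article extends both of their main theorems from two species to any number, and from the probability of a whole state to the probability of any word $\alpha$ in a window of $m$ consecutive sites. We do this with a new family of tableaux, in which the $n-m$ unobserved sites are collapsed into a single column. The case $m=n$ is a formula for the stationary distribution. For fixed $m$ we obtain a closed formula whose size does not depend on the length of the ring or on the numbers of particles (Theorem~\ref{thm:main}). It has an explicit polynomial limit as $n\to\infty$ (Corollary~\ref{cor:large}). It is the specialization of an identity for general $q$ and $x$ (Theorem~\ref{thm:main2}), which also yields the joint $t$-moments of the height functions at arbitrary sites (Theorem~\ref{thm:moments}).

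For $m=n$ and any number of species, the stationary distribution is given by the multiline queues of Ferrari and Martin \cite{FM} when $t=0$. For general $t$ it is given by the matrix product of \cite{PEM} and the queues of \cite{Martin,MLQ}. To obtain a correlation function from these formulas one must sum over the rest of the ring, and this has been done in only a few cases. At $t=0$, Ayyer and Linusson \cite{AL} treated pairs of sites, almost all adjacent triples, and certain monotone words. This refined results of Amir, Angel and Valk\'o \cite{AAV} on the infinite line. Ayyer and Martin \cite{AM} treated adjacent pairs at $t=0$ with general $x$. Martin \cite[Section 1.3]{Martin} raised the problem of finding such multi-point probabilities for $t>0$, and Pahuja \cite{Pahuja} solved it for two adjacent sites. Theorem~\ref{thm:main} solves it for every $m$.

Our proof uses neither queues nor the Matrix Ansatz. It removes one variable at a time from a nonsymmetric Macdonald polynomial, by an analogue of Macdonald's branching rule \cite[VI.7]{Mac} that we derive from the Knop--Sahi recurrence. Normalizing these polynomials by their principal values goes back to Cherednik \cite{Cher}, and weights of a similar kind occur in Baratta's Pieri formulas \cite{Baratta}. Combining many small tiles into one is an instance of the fusion of face models \cite{JKMO}. The integrals of Section~\ref{sec:far} are modeled on those for colored vertex models in \cite{BW,BK}.

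\begin{remark}
Our results have two limitations. Unlike the weights in \cite{CRT,Martin,MLQ}, ours have signs, although Example~\ref{ex:sign} shows that an expansion of this kind must have them. Also, the closed formula for a scattered set of sites grows with the diameter of the set. Only the moment formula has size independent of the distances.
\end{remark}

\section{The ASEP on a ring}

Fix $N\ge1$. A \emph{letter} is an element of $\{0,\dots,N\}$. Partitions are written with their zero parts and are identified with multisets of letters. For $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$ put
\[
k_a=k_a(\lambda)=\#\{i:\lambda_i\ge a\},\qquad r_a=k_a-k_{a+1}.
\]
Thus $k_0=n$, and $r_a$ is the multiplicity of $a$. The multiplicity of $a$ in a word $\alpha$ is $r_a(\alpha)$. We write $[j]=(1-t^j)/(1-t)$, $[j]!=[1]\cdots[j]$ and $(z;t)_j=\prod_{i=0}^{j-1}(1-zt^i)$.

\begin{defn}
The states of $\ASEP(\lambda)$ are the rearrangements $\mu$ of $\lambda$. Cyclically adjacent letters $ab$ become $ba$ with probability $1/n$ if $a<b$, and with probability $t/n$ if $a>b$. A \emph{window} is a word $\alpha=\alpha_1\cdots\alpha_m$ that is a prefix of some state. We write $\Pr(\alpha)$ for the stationary probability that $\mu_1\cdots\mu_m=\alpha$.
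\end{defn}

\begin{remark}\label{rem:lump}
Identifying two consecutive letters projects an ASEP onto another ASEP. To compute $\Pr(\alpha)$ we may therefore merge each run of letters absent from $\alpha$, and so assume that $N\le 2m$.
\end{remark}

Let $s_i$ exchange $x_i$ and $x_{i+1}$. The operators
\[
T_i=t-\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(1-s_i)
\]
satisfy the braid relations, $(T_i-t)(T_i+1)=0$, and $T_ix_iT_i=tx_{i+1}$. Let $E_\mu$ be the nonsymmetric Macdonald polynomial in the conventions of \cite{HHL}.

\begin{thm}[\cite{CGW}, {\cite[Section 1]{MLQ}}]\label{thm:known}
There are polynomials $F_\mu(x;q,t)$, indexed by the rearrangements of $\lambda$, such that $F_\lambda=E_\lambda$, $\sum_\mu F_\mu=P_\lambda$, and
\begin{equation}\label{eq:exchange}
T_iF_\mu=F_{s_i\mu}\ \text{ if }\mu_i>\mu_{i+1},\qquad T_iF_\mu=tF_\mu\ \text{ if }\mu_i=\mu_{i+1}.
\end{equation}
The stationary probability of $\mu$ is the value of $F_\mu/P_\lambda$ at $q=x_1=\dots=x_n=1$.
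\end{thm}

We will also use the formula \cite[VI.(4.14)]{Mac}
\begin{equation}\label{eq:q1}
P_\lambda(x;1,t)=e_{k_1}(x)\cdots e_{k_N}(x),
\end{equation}
in which the $e_k$ are the elementary symmetric polynomials.

\section{Correlations of the ASEP using cylindric window tableaux}

We first describe the tiles, then assemble them into tableaux, and then state the formula.

\begin{defn}[Cuts and labels]
A \emph{cut} is a finite sequence of multisets of letters. A word is a cut whose members have one element each. To \emph{label} a cut with respect to a partition $\lambda$, number the copies of each letter $a$ from left to right, and give the $j$th copy the label
\[
q^at^{\,j-k_a(\lambda)}.
\]
Each member of the cut then becomes a set of distinct monomials. In formulas we identify a member with this set.
\end{defn}

\begin{defn}[Tiles]
Let $B,A$ be consecutive members of a cut, where $A$ has no repeated letter. A \emph{tile} $(B,A)\to(A',B')$ replaces them by multisets $A',B'$ with the same multiset union, where $|A'|=|A|$ and $A'$ has no repeated letter. Its weight is
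\begin{equation}\label{eq:tile}
w(B,A\to A',B')=\frac{\prod_{z\in A}z}{\prod_{z\in A'}z}\ \prod_{z\in A'}\frac{\prod_{c\in B}(z-tc)}{\prod_{c\in B'}(z-c)}.
\end{equation}
Here $A$ and $B$ carry their labels in the old cut, and $A'$ and $B'$ their labels in the new one.
\end{defn}

One can draw a tile as a square or rhombus with $B$ on the top, $A$ on the right, $A'$ on the left and $B'$ on the bottom.

\begin{defn}[Cylindric window tableau]\label{def:cwt}
Let $\alpha$ be a window of length $m$, with decreasing rearrangement $a_1\ge\dots\ge a_m$. Fix a shortest sequence of adjacent transpositions taking $a_1\cdots a_m$ to $\alpha$. A \emph{cylindric window tableau} of type $\alpha$ consists of a cap followed by $m$ rows.

\emph{The cap.} In the word $\lambda$, mark the leftmost $r_a(\alpha)$ copies of each letter $a$. Grouping the unmarked stretches gives a cut $(C_0,a_1,C_1,\dots,a_m,C_m)$. Put $B_1=C_0$. For $i=1,\dots,m$, choose a tile $(B_i,a_i)\to(a_i',B_i')$, and merge $B'_i$ and $C_i$ into one multiset $B_{i+1}$. We reach the cut $(a_1',\dots,a_m',B_{m+1})$. For each transposition in the fixed sequence, choose a tile at the two positions that it exchanges.

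\emph{Row $i$.} The current cut has the form $(\beta_i,\dots,\beta_m,B)$, where the $\beta_j$ are letters. Choose $J_i\subseteq\{1,\dots,N\}$ and append the set $\{j-1:j\in J_i\}$ on the right. Carry it to the left through $B,\beta_m,\dots,\beta_{i+1}$ by choosing $m-i+1$ tiles. The set $A'$ that comes out must satisfy the \emph{seam condition}
\[
\{\beta_i\}\sqcup A'=\{0\}\cup J_i,
\]
which ties the two ends of the row together. Finally, delete $\beta_i$ and $A'$ from the cut.

The set of these tableaux is $\CWT_\lambda(\alpha)$.
\end{defn}

For a tableau $U$, let $\lambda^{(0)}=\lambda$, and let $\lambda^{(i)}$ be the partition formed by the letters that remain after row $i$. Put $\kappa(U)=\lambda^{(m)}$ and $d_a(U)=\#\{i:a\in J_i\}$. Then $\kappa(U)$ has $n-m$ parts, and $k_a(\kappa(U))=k_a-d_a(U)$ for $a\ge1$.

\begin{defn}[Weight]\label{def:weight}
Label the cap with respect to $\lambda$, and row $i$ with respect to $\lambda^{(i-1)}$. Put
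\[
\sigma(y;A)=\prod_{s\in A}(s-ty).
\]
The \emph{seam weight} of row $i$ is $q^{-\binom{|J_i|}2}\sigma(y;A')$, where $y$ is the label of $\beta_i$. For a partition $\lambda$ with $n$ parts let
\[
H(\lambda)=t^{-\sum_{a\ge1}\binom{k_a}2}\prod_{i=1}^n\prod_{j=0}^{\lambda_i}\bigl(1-q^{\lambda_i-j}t^{k_j-i+1}\bigr).
\]
The \emph{$qt$-weight} of $U$ is
\[
\wt_{qt}(U)=\frac{H(\kappa(U))}{H(\lambda)}\prod_{a=0}^N\frac{(t;t)_{r_a}}{(t;t)_{r_a-r_a(\alpha)}}\ \prod(\text{tile weights})\prod(\text{seam weights}).
\]
Its \emph{$t$-weight} is $\wt_t(U)=\lim_{q\to1}\wt_{qt}(U)$, which exists by Lemma~\ref{lem:regular}.
\end{defn}

\begin{example}\label{ex:one}
Take $\lambda=2^\ell1^r0^{r_0}$ with $\ell,r,r_0\ge1$, and $\alpha=1$. One possible cap is $(2^\ell,1)\to(2,2^{\ell-1}1)$, of weight $-(1-t^\ell)/(1-qt^r)$. Choose $J_1=\{2\}$. The seam condition forces the tile $(2^{\ell-1}1^r0^{r_0},1)\to(0,2^{\ell-1}1^{r+1}0^{r_0-1})$, whose weight telescopes to
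\[
qt^{n-\ell}\frac{(1-q^2t^n)(1-t^{r_0})}{(1-q^2t^{n-\ell+1})(1-qt^{r_0})}.
\]
The seam weight is $t^{1-n}(1-q^2t^{n-\ell+1})$, and altogether
\[
\wt_{qt}(U)=-\frac{q(1-t^r)(1-t^{r+1})}{(1-qt^r)(1-qt^{r+1})}.
\]
The cap $(2^\ell,1)\to(1,2^\ell)$ with $J_1=\{1\}$ gives a tableau of $qt$-weight $1$.
\end{example}

Here is our first main result.

\begin{thm}\label{thm:main}
Let $0<t<1$. For every partition $\lambda$ and every window $\alpha$ of length $m\le n$,
\begin{equation}\label{eq:main}
\Pr(\alpha)=\sum_{U\in\CWT_\lambda(\alpha)}\wt_t(U)\prod_{a=1}^N\binom{n-m}{k_a-d_a(U)}\Big/\binom n{k_a}.
\end{equation}
There are at most $2^{(N+1)m(m+2)}$ tableaux. Each $\wt_{qt}(U)$ is a signed monomial times $O(m^2N^2)$ factors $(1-q^it^j)^{\pm1}$, with an absolute implied constant. After the reduction of Remark~\ref{rem:lump}, the size of the formula is therefore bounded in terms of $m$ alone.
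\end{thm}

The values at $t=0$ and $t=1$ follow by continuity of $\Pr(\alpha)$.

\begin{example}\label{ex:run}
Take $\lambda=2^\ell1^r0^{r_0}$ and $\alpha=1^m$, a run of light particles. By Example~\ref{ex:sign} below, we need only the tableaux with every $|J_i|=1$. Such a tableau is determined by the word $\beta\in\{1,2\}^m$ that leaves the cap, and it has $J_i=\{\beta_i\}$.

Let $j_i$ be the number of $2$'s in $\beta_1\cdots\beta_i$. At $q=1$, cap tile $i+1$ has weight $\pm t^{j_i}(1-t^k)/(1-t^{r-i+2j_i})$, where $k=k_{\beta_{i+1}}(\lambda^{(i)})$ and the sign is negative when $\beta_{i+1}=2$. Row $i+1$, together with $H(\lambda^{(i+1)})/H(\lambda^{(i)})$, contributes $1/(1-t^k)$. Hence
\[
\Pr(1^m)=\sum_{\beta\in\{1,2\}^m}(-1)^{j_m}\frac{\binom{n-m}{\ell-j_m}\binom{n-m}{\ell+r-m+j_m}}{\binom n\ell\binom n{\ell+r}}\prod_{i=0}^{m-1}\frac{t^{j_i}[r-i]}{[r-i+2j_i]}.
\]
For $\lambda=21110$ this gives $25\Pr(111)=3-t/(1+t^2)$. The tableaux of \cite{CRT} give the same value, in the form $2+(1+t^3)/[4]$.
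\end{example}

A single expression covers all large systems, and it passes to the infinite lattice.

\begin{cor}\label{cor:large}
Fix $N$ and $\alpha$. Once all $r_a$ are large enough, $\CWT_\lambda(\alpha)$ is naturally identified with a finite set independent of $\lambda$, and
\[
\wt_t(U)=R_U(t;t^{r_0},\dots,t^{r_N})
\]
for a rational function $R_U(t;u_0,\dots,u_N)$ that is regular at $u=0$. Consequently, if $0<t<1$, $n\to\infty$ and $k_a/n\to\rho_a$ with $1>\rho_1>\dots>\rho_N>0$, then
\[
\Pr(\alpha)\longrightarrow\sum_UR_U(t;0)\prod_{a=1}^N\rho_a^{d_a(U)}(1-\rho_a)^{m-d_a(U)}.
\]
\end{cor}

\begin{remark}
Martin \cite[Theorem 1.5]{Martin} showed that the stationary state with $n$ distinct letters converges, after rescaling, to a $t$-analogue of the TASEP speed process. He found the law of two adjacent coordinates of this limit. By merging letters, Corollary~\ref{cor:large} gives the joint distribution function of any number of coordinates as an explicit piecewise polynomial.
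\end{remark}

\section{Formulas for Macdonald polynomials using cylindric window tableaux}

For a window $\alpha$, let $F^\lambda_\alpha$ be the sum of the $F_\mu$ over all rearrangements $\mu$ of $\lambda$ that begin with $\alpha$. These polynomials interpolate between the two families in \cite{CRT}: the empty window gives $P_\lambda$, and $\alpha=\lambda$ gives $E_\lambda$. Our second main result computes all of them.

\begin{thm}\label{thm:main2}
For every partition $\lambda$ and every window $\alpha$ of length $m$,
\[
F^\lambda_\alpha(x;q,t)=\sum_{U\in\CWT_\lambda(\alpha)}\wt_{qt}(U)\;x_1^{|J_1|}\cdots x_m^{|J_m|}\;P_{\kappa(U)}(x_{m+1},\dots,x_n;q,t).
\]
\end{thm}

At $q=1$ with general $x$, the ratios $F_\mu/P_\lambda$ are the stationary probabilities of the inhomogeneous $t$-PushTASEP \cite[Theorem 1.1]{AMW}. Theorem~\ref{thm:main2} and \eqref{eq:q1} thus give the local correlations of that process as well.

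\begin{example}\label{ex:sign}
Let $N=2$. In the matrix product for $F_\mu$ \cite[Section 5]{CRT}, the matrix of the letter $1$ at site $i$ is $x_i$ times a constant matrix. So $F^\lambda_{1^m}$ is $x_1\cdots x_m$ times a polynomial in the other variables, and the tableaux having some $|J_i|\ne1$ cancel. Example~\ref{ex:one} now gives
\[
F_1^\lambda=x_1P_{2^\ell1^{r-1}}(x_2,\dots,x_n)-\frac{q(1-t^r)(1-t^{r+1})}{(1-qt^r)(1-qt^{r+1})}\,x_1P_{2^{\ell-1}1^{r+1}}(x_2,\dots,x_n).
\]
The $P_\kappa$ are linearly independent, so the negative coefficient cannot be avoided.
\end{example}

\section{The Knop--Sahi recurrence and its consequences}\label{sec:KS}

In this section and the next, letters may be arbitrary nonnegative integers. Let $\mu$ be a word of length $n$ with decreasing rearrangement $\lambda$. Let $y=(y_1,\dots,y_n)$ be its labels with respect to $\lambda$; they determine $\mu$. Put $\pi\mu=(\mu_n+1,\mu_1,\dots,\mu_{n-1})$ and $(\omega f)(x)=f(qx_n,x_1,\dots,x_{n-1})$. We use the following standard facts; see \cite[Section 2.1]{HHL} and \cite[Section 1.4]{MLQ}.

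\begin{thm}\label{thm:KS}
\begin{enumerate}
\item[(a)] If $\mu_i>\mu_{i+1}$, then $E_{s_i\mu}=\bigl(T_i+\frac{1-t}{1-y_i/y_{i+1}}\bigr)E_\mu$. If $\mu_i=\mu_{i+1}$, then $T_iE_\mu=tE_\mu$.
\item[(b)] $E_{\pi\mu}=q^{\mu_n}x_1\omega^{-1}E_\mu$. Moreover $E_\mu$ is an eigenfunction of $\omega T_1\cdots T_{n-1}$, and the eigenvalue is a Laurent monomial in $q$ and $t$.
\item[(c)] The $E_\mu$ with $\mu\in\{0,\dots,N\}^n$ form a basis of the polynomials of degree at most $N$ in each variable. This basis is unitriangular with respect to the monomials.
\end{enumerate}
\end{thm}

The \emph{content} of the box in row $i$ and column $j$ is $q^{j-1}t^{1-i}$. Let $\Ct(\lambda)$ be the set of contents of the boxes of $\lambda$, and similarly for skew shapes. Put
\[
\zeta=t^{1-n},\qquad\tau=(t^{1-n},\dots,t^{-1},1).
\]
Then $(T_if)(\tau)=tf(\tau)$ for every polynomial $f$.

Let $\mathcal O\subset\mathbb Q(q,t)$ be the ring of functions with no pole along $q=1$. Every word arises from $0^n$ by applying $\pi$ and exchanges with $\mu_i>\mu_{i+1}$. In such an exchange $y_i/y_{i+1}$ contains a positive power of $t$, and the value at $\tau$ is multiplied by $(ty_i-y_{i+1})/(y_i-y_{i+1})$. Applying $\pi$ multiplies that value by a monomial. Hence $E_\mu\in\mathcal O[x]$, and $E_\mu(\tau)$ is a unit of $\mathcal O$.

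\begin{defn}
Let $\E_\mu=\E(y)$ be the multiple of $E_\mu$ whose value at $\tau$ is $\prod_{z\in\Ct(\lambda)}(\zeta-qtz)$. For the empty word put $\E=1$.
\end{defn}

This product is also a unit, so the $\E_\mu$ form an $\mathcal O$-basis of $\mathcal O[x]$.

\begin{lemma}\label{lem:E}
Write $(\bb,z)$ for a label sequence whose last entry is $z$. Then
\begin{align}
T_i\E(y)&=\frac{(1-t)y_{i+1}}{y_i-y_{i+1}}\E(y)+\frac{ty_i-y_{i+1}}{y_i-y_{i+1}}\E(s_iy),\label{eq:R1}\\
\E(qz,\bb)&=(\zeta-qtz)\,x_1T_1\cdots T_{n-1}\E(\bb,z),\label{eq:R2}\\
\E(y)\big|_{x_1=0}&=\begin{cases}\E(y_2,\dots,y_n)&\text{if }y_1=\zeta,\\0&\text{otherwise.}\end{cases}\label{eq:R3}
\end{align}
The last term of \eqref{eq:R1} is omitted when $\mu_i=\mu_{i+1}$, since its coefficient is then zero. The right side of \eqref{eq:R3} is taken in the variables $x_2,\dots,x_n$.
\end{lemma}

\begin{proof}
For $\mu_i\ge\mu_{i+1}$, the first coefficient in \eqref{eq:R1} comes from Theorem~\ref{thm:KS}(a). For $\mu_i<\mu_{i+1}$ it follows because $T_i$ has trace $t-1$ on the span of $E_\mu$ and $E_{s_i\mu}$. Evaluation at $\tau$ shows that the two coefficients add up to $t$, which gives the second.

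If $\mu$ has labels $(\bb,z)$, then $\pi\mu$ has labels $(qz,\bb)$, and its partition has one more box, of content $z$. The two sides of \eqref{eq:R2} are proportional by Theorem~\ref{thm:KS}(b), and they agree at $\tau$.

If $y_1\ne\zeta$, then $\mu_1>0$, and \eqref{eq:R3} follows from \eqref{eq:R2}. Now let $\mu=0\nu$. The claim holds for $\nu=0^{n-1}$, and \eqref{eq:R1} shows that it is preserved by rearranging $\nu$. It remains to pass from $\nu$ to $\pi\nu$. Let $\nu$ have labels $(\bb,z)$, and put $G=T_2\cdots T_{n-1}\E(\zeta,\bb,z)$. By \eqref{eq:R2},
\[
T_1\E(qz,\zeta,\bb)=(\zeta-qtz)\,T_1x_1T_1G=(\zeta-qtz)\,tx_2G.
\]
Expand the left side by \eqref{eq:R1} and set $x_1=0$. This gives
\[
\E(\zeta,qz,\bb)\big|_{x_1=0}=(t\zeta-qtz)\,x_2\,G\big|_{x_1=0}.
\]
The right side is $\E(qz,\bb)$, by \eqref{eq:R2} in $n-1$ variables.
\end{proof}

The coefficients in \eqref{eq:R1} are exactly the weights \eqref{eq:tile} of the tiles at positions $i,i+1$ of $\mu$.

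\begin{lemma}\label{lem:sym}
For every rearrangement $\mu$ of $\lambda$,
\[
\sum_{w\in S_n}T_w\E_\mu=\frac{H(\lambda)}{(1-t)^n}P_\lambda.
\]
Moreover $\E_\lambda=H(\lambda)F_\lambda/\prod_a(t;t)_{r_a}$.
\end{lemma}

\begin{proof}
We have $(\sum_wT_w)T_i=t\sum_wT_w$, so by \eqref{eq:R1} the sum does not depend on $\mu$. By \eqref{eq:exchange},
\begin{equation}\label{eq:symF}
\sum_wT_wF_\lambda=\prod_a[r_a]!\;P_\lambda.
\end{equation}
The sum is therefore a multiple of $P_\lambda$, and evaluation at $\tau$ shows that the multiple is $[n]!\,\E_\lambda(\tau)/P_\lambda(\tau)$. Macdonald's evaluation formula \cite[VI.(6.11$'$)]{Mac} reads
\[
P_\lambda(\tau)=t^{\sum_{a\ge1}\binom{k_a}2}\,\frac{\prod_{z\in\Ct(\lambda)}(\zeta-tz)}{\prod_{(i,j)\in\lambda}(1-q^{\lambda_i-j}t^{k_j-i+1})}.
\]
Along row $i$, the product of $(\zeta-qtz)/(\zeta-tz)$ telescopes to $(1-q^{\lambda_i}t^{n-i+1})/(1-t^{n-i+1})$. Thus $\E_\lambda(\tau)/P_\lambda(\tau)=H(\lambda)/(t;t)_n$. This proves the first claim, and comparison with \eqref{eq:symF} proves the second.
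\end{proof}

\section{The proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:main2}}

The argument has four steps.
\begin{enumerate}
\item We prove two identities for the tile weights. One fuses columns and the other fuses rows.
\item The row identity gives a recurrence that removes the variable $x_1$ from $\E_\mu$.
\item The column identity collapses the unobserved sites in this recurrence. Iterating gives Theorem~\ref{thm:main2}.
\item We specialize to $q=1$ and bound the size of the result.
\end{enumerate}

\subsection{Relations among the tile weights}

Let $A$ and $B$ be disjoint finite sets of nonzero elements of a field containing $t$. A \emph{move} $(B,A)\to(A',B')$ is any splitting $A\sqcup B=A'\sqcup B'$ with $|A'|=|A|$. We give it the weight \eqref{eq:tile}.

\begin{lemma}\label{lem:moves}
Let $B,A$ be consecutive members of a labeled cut, where $A$ has no repeated letter. The moves of nonzero weight are exactly the tiles, with their labels.
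\end{lemma}

\begin{proof}
The labels of a given letter in $A\sqcup B$ form a string $c,tc,t^2c,\dots$, and all of them except possibly the last lie in $B$. The weight is nonzero exactly when no $z\in A'$ has $z/t\in B$. This says that each element of $A'$ is the first of its string.
\end{proof}

We may therefore sum over moves instead of tiles. Given a sequence $\bb=(b_1,\dots,b_d)$, carry $A$ to the left through $\{b_d\},\dots,\{b_1\}$ by $d$ moves. At most one choice of moves leaves behind a given sequence $\bb'$ and ends with a given set $A'$. Let $W(\bb,A\to A',\bb')$ be the product of its weights, or $0$ if there is no such choice.

In the next two proofs we treat all elements as independent indeterminates. This is allowed because the stated identities have only elements, and differences of distinct elements, in their denominators. We also omit the first fraction in \eqref{eq:tile}, which telescopes to the same value on both sides.

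\begin{lemma}[Fusing columns]\label{lem:columns}
For any ordering $\bb$ of $B$,
\[
\sum_{\bb'}W(\bb,A\to A',\bb')=w(B,A\to A',B'),
\]
where $\bb'$ runs over the orderings of $B'$.
\end{lemma}

\begin{proof}
We use induction on $|B|$, the empty case being trivial. Let $b=b_1$, and apply the induction hypothesis to $B\setminus b$. If $b\notin A'$, then $b'_1=b$. The last move has weight $\prod_{z\in A'}(z-tb)/(z-b)$, and the claim follows.

If $b\in A'$, then $b'=b_1'$ can be any element of $B'$, and the set entering the last move is $(A'\setminus b)\cup b'$. Each $z\in A'\setminus b$ contributes its factor in \eqref{eq:tile}. The remaining factors add up to
\[
(b-tb)\sum_{b'\in B'}\frac1{b-b'}\,\frac{\prod_{c\in B\setminus b}(b'-tc)}{\prod_{c\in B'\setminus b'}(b'-c)}=\frac{\prod_{c\in B}(b-tc)}{\prod_{c\in B'}(b-c)}
\]
by partial fractions.
\end{proof}

\begin{lemma}[Fusing rows]\label{lem:rows}
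Let $z$, the entries of $\bb$, and the elements of $A$ be distinct, and let $|S|=|A|+1$. Then
\begin{multline*}
\sum_{z'\in S}\sum_{\bb''}W(\bb,z\to z',\bb'')\,W(\bb'',A\to S\setminus z',\bb')\,\sigma(z';S\setminus z')\\
=\sigma(z;A)\,W(\bb,A\cup z\to S,\bb').
\end{multline*}
\end{lemma}

\begin{proof}
The case of empty $\bb$ is trivial. It suffices to treat $\bb=(b)$ and $\bb'=(b')$, since that case can be applied to each column in turn from left to right. We may assume that $A\sqcup\{z,b\}=S\sqcup\{b'\}$, as otherwise both sides vanish.

Here $\{z',b''\}=\{z,b\}$, and the term indexed by $z'$ equals
\[
\frac{z'-b'}{(z'-b'')(z'-tz)}\prod_{s\in S}\frac{(s-tz)(s-tb)}{s-b'}.
\]
This expression vanishes when $z'\notin S$, since then $z'=b'$. So we may add it over both $z'=z$ and $z'=b$. The first fractions add up to
\[
\frac{b'-tz}{(z-tz)(b-tz)}=\frac{\sigma(z;A)}{\prod_{s\in S}(s-tz)}.
\]
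The total is $\sigma(z;A)\prod_{s\in S}(s-tb)/(s-b')$, as required.
\end{proof}

\subsection{The recurrence for Macdonald polynomials}

Write $\kappa\prec\lambda$ if $\kappa$ has $n-1$ parts and $\lambda_1\ge\kappa_1\ge\lambda_2\ge\dots\ge\kappa_{n-1}\ge\lambda_n$. A row of a tableau that starts from $\lambda$ ends at such a $\kappa$, and its set $J$ is the set of columns of $\lambda/\kappa$. The labels of the appended letters, and of the deleted letters, are respectively
\[
A=\{q^{j-1}t^{1-k_j}:j\in J\}=\Ct(\lambda/\kappa)\qquad\text{and}\qquad A^+=qA\cup\{\zeta\}.
\]
The remaining letters keep their labels when we relabel with respect to $\kappa$.

\begin{prop}\label{prop:branch}
If $(y_1,\bb)$ is the label sequence of a rearrangement of $\lambda$, then
\begin{equation}\label{eq:branch}
\E(y_1,\bb)=\sum_{\substack{\kappa\prec\lambda\\ y_1\in A^+}}x_1^{|A|}q^{-\binom{|A|}2}\sigma(y_1;A^+\setminus y_1)\sum_{\bb'}W(\bb,A\to A^+\setminus y_1,\bb')\,\E(\bb').
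\end{equation}
Here $A=\Ct(\lambda/\kappa)$, and $\E(\bb')$ is taken in the variables $x_2,\dots,x_n$.
\end{prop}

By Lemma~\ref{lem:moves}, every $\bb'$ of nonzero weight is the label sequence of a rearrangement of $\kappa$, so the right side makes sense.

\begin{proof}
Let $\Psi$ be the linear operator on polynomials that sends each basis element $\E(y_1,\bb)$ to the right side of \eqref{eq:branch}. We must show that $\Psi$ is the identity.

We first show that $\Psi$ commutes with multiplication by $x_1$. The polynomials $f=T_1\cdots T_{n-1}\E(\bb,z)$ form a basis, so it is enough to consider one of them. Let $\lambda$ be the partition of $(\bb,z)$. By \eqref{eq:R1},
\[
f=\sum_{z',\bb''}W(\bb,z\to z',\bb'')\,\E(z',\bb'').
\]
Lemma~\ref{lem:rows} with $S=A^+$ gives
\begin{equation}\label{eq:Psif}
\Psi f=\sum_{\kappa\prec\lambda}x_1^{|A|}q^{-\binom{|A|}2}\sigma(z;A)\sum_{\bb'}W(\bb,A\cup z\to A^+,\bb')\,\E(\bb').
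\end{equation}

The partition $\lambda^*$ of $(qz,\bb)$ is $\lambda$ with the box of content $z$ added. The sum defining $\Psi\E(qz,\bb)$ runs over those $\kappa\prec\lambda^*$ that omit this box. These are exactly the $\kappa\prec\lambda$ with $tz\notin A$. The other $\kappa$ contribute nothing to \eqref{eq:Psif}, because $\sigma(z;A)=0$ for them. Moreover
\[
\Ct(\lambda^*/\kappa)=A\cup z,\qquad(A\cup z)^+\setminus qz=A^+,\qquad\sigma(qz;A^+)=q^{|A|}(\zeta-qtz)\,\sigma(z;A).
\]
Comparing term by term gives $\Psi\E(qz,\bb)=(\zeta-qtz)\,x_1\Psi f$. By \eqref{eq:R2}, this says that $\Psi(x_1f)=x_1\Psi f$.

Next, the only term of \eqref{eq:branch} that survives at $x_1=0$ has $A=\emptyset$ and $y_1=\zeta$. So \eqref{eq:R3} shows that $\Psi g$ and $g$ agree at $x_1=0$, for every polynomial $g$.

Now let $g$ be independent of $x_1$, and of degree at most $N$ in each variable. By Theorem~\ref{thm:KS}(c), $x_1^Ng$ is a combination of $\E_\mu$ with letters at most $N$. For these, every $A$ in \eqref{eq:branch} has $|A|\le N$. Thus $x_1^N\Psi g=\Psi(x_1^Ng)$ has degree at most $N$ in $x_1$. It follows that $\Psi g$ is independent of $x_1$, and hence equals $g$. Since $\Psi$ commutes with $x_1$, it is the identity.
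\end{proof}

\subsection{From the recurrence to the tableaux}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $\Sym=\sum_wT_w$, where $w$ runs over the permutations of $\{m+1,\dots,n\}$. For a cut $(\beta_i,\dots,\beta_m,B)$ with $|B|=n-m$, put
\[
\E[\beta_i,\dots,\beta_m;B]=\Sym\,\E_{\beta_i\cdots\beta_m\nu}(x_i,\dots,x_n),
\]
where $\nu$ is an ordering of $B$. As in Lemma~\ref{lem:sym}, the result does not depend on $\nu$.

\emph{The rows.} Apply $\Sym$ to \eqref{eq:branch}, taken in the variables $x_i,\dots,x_n$. Collect the terms that differ only in the order of the last $n-m$ entries of $\bb'$. By Lemma~\ref{lem:columns}, the moves in those columns become a single tile. Hence
\begin{equation}\label{eq:rowrec}
\E[\beta_i,\dots,\beta_m;B]=\sum_{\text{rows}}x_i^{|J_i|}\,\wt(\text{row})\,\E[\beta'_{i+1},\dots,\beta'_m;B'].
\end{equation}
The sum is over the choices for row $i$, the primes denote the resulting cut, and $\wt(\text{row})$ is the product of the tile weights and the seam weight. After row $m$, Lemma~\ref{lem:sym} gives
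\begin{equation}\label{eq:bottom}
\E[\ ;\kappa]=(1-t)^{m-n}H(\kappa)\,P_\kappa(x_{m+1},\dots,x_n).
\end{equation}

\emph{The cap.} Let $\nu$ be the decreasing word of unmarked letters. Starting from $\lambda$, move the $i$th marked letter left to position $i$, for $i=1,\dots,m$. Then apply the fixed sequence of transpositions. The result is $\alpha\nu$, and every step moves a letter to the left of a strictly larger one. If $\mathcal T$ is the corresponding product of operators $T_j$, then \eqref{eq:exchange} gives
\[
\Sym\mathcal TF_\lambda=\Sym F_{\alpha\nu}=\prod_a[r_a-r_a(\alpha)]!\;F^\lambda_\alpha.
\]

Now expand $\Sym\mathcal T\E_\lambda$ by \eqref{eq:R1}. The $i$th block of operators carries $a_i$ through some ordering of $B_i$. By Lemma~\ref{lem:columns}, the total weight of reaching $a_i'$ and the multiset $B_i'$ is the weight of one tile, whatever that ordering is. The remaining operators act on the first $m$ positions, and $\Sym$ forgets the order of the others. Using Lemma~\ref{lem:sym} for $\E_\lambda$, we obtain
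\[
H(\lambda)\prod_a\frac{[r_a-r_a(\alpha)]!}{(t;t)_{r_a}}\;F_\alpha^\lambda=\sum_{\text{caps}}\ \prod(\text{tile weights})\;\E[\beta_1,\dots,\beta_m;B].
\]
Apply \eqref{eq:rowrec} for $i=1,\dots,m$, and then \eqref{eq:bottom}. Since
\[
(1-t)^{n-m}\prod_a[r_a-r_a(\alpha)]!=\prod_a(t;t)_{r_a-r_a(\alpha)},
\]
the constants combine into those of Definition~\ref{def:weight}.
\end{proof}

\subsection{Specialization and the size of the formula}

\begin{lemma}\label{lem:regular}
Every $\wt_{qt}(U)$ lies in $\mathcal O$.
\end{lemma}

\begin{proof}
The values of $H$ are units. The labels in the cap are the $q^{\lambda_i}t^{1-i}$. They have distinct powers of $t$, so the cap weights lie in $\mathcal O$. The polynomials $x_1^d\E(\bb')$ form an $\mathcal O$-basis of $\mathcal O[x]$, so each coefficient in \eqref{eq:branch} lies in $\mathcal O$. By Lemma~\ref{lem:columns}, each row weight is a sum of such coefficients.
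\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $q=x_1=\dots=x_n=1$ in Theorem~\ref{thm:main2}, as Lemma~\ref{lem:regular} allows. Theorem~\ref{thm:known} and \eqref{eq:q1} give \eqref{eq:main}.

A tableau has at most $m+\binom m2+\binom{m+1}2=m(m+1)$ tiles. It is determined by its \emph{pattern}, which consists of the sets $J_i$ and the set of letters $A'$ in each tile. This gives the bound on the number of tableaux.

In a tile, the labels of $B$ form at most $N+1$ strings, and $|A|\le N$. As signed multisets,
\[
tB-B'=(tB-B)+A'-A,
\]
and only two terms of $tB-B$ survive for each string. So \eqref{eq:tile} telescopes to $O(N^2)$ factors. Each seam has at most $N$ factors, and the product over $a$ in Definition~\ref{def:weight} has $m$. Finally,
\[
H(\lambda)=t^{-\sum_{a\ge1}\binom{k_a}2}\prod_{0\le a\le b\le N}\frac{(q^{b-a}t;t)_{k_a-k_{b+1}}}{(q^{b-a}t;t)_{k_a-k_b}}.
\]
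Each subscript changes by at most $m$ between $\lambda$ and $\kappa(U)$, so $H(\kappa(U))/H(\lambda)$ has $O(mN^2)$ factors.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
In each member of each cut, the multiplicity of a letter $a$ is either a constant or $r_a$ plus a constant, with the constant determined by the pattern. For large $r_a$, the patterns that occur are therefore independent of $\lambda$.

Fix one pattern. Every label that survives the telescoping above is $q^it^{j-k_a}$, where $i$, $j$ and $0\le a\le N+1$ depend only on the pattern. Put $u_a=t^{r_a}$. Then $\wt_{qt}(U)$ is a signed monomial in $q,t$, times $\prod_au_a^{\epsilon_a}$, times a fixed product of factors
\[
(1-q^it^ju_au_{a+1}\cdots u_{b-1})^{\pm1},\qquad a\le b.
\]
The factors involving only $q$ have a finite joint limit at $q=1$, by Lemma~\ref{lem:regular}. This defines $R_U$. It remains to prove that all $\epsilon_a\ge0$, since the limit formula then follows from \eqref{eq:main}.

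Let $v$ denote the order of the pole at $t=0$, with $q$ an indeterminate. It suffices to show that $v(\wt_{qt}(U))\le O(1)$ uniformly in $\lambda$. Labels have $v\ge0$, and $v(z-c)=\max(v(z),v(c))$ for distinct monomials. For a set $X$ of labels put
\[
X_s=\#\{z\in X:v(z)\ge s\},\qquad\delta(X)=\sum_{\{z,z'\}\subseteq X}v(z-z')=\sum_{s\ge1}\Bigl[\tbinom{|X|}2-\tbinom{|X|-X_s}2\Bigr].
\]
For a tile put $d=|A|$, $D_s=A'_s-A_s$, and $M=\#\{(z,c)\in A'\times B:v(c)>v(z)\}$. Since $B-B'=A'-A$, formula \eqref{eq:tile} gives
\[
v(w)=\sum_{s\ge1}(d-A_s'-1)D_s-M=\delta(A')-\delta(A)-\sum_{s\ge1}\frac{D_s(D_s+1)}2-M.
\]
Thus $v(w)\le\delta(A')-\delta(A)$ for every tile. In particular $v(w)\le0$ in the cap.

In the first tile of a row, the values of $v$ on $B$ are $0,\dots,n-1$ up to boundedly many changes. So $M=nd-\sum_sA'_s+O(1)$. As $D_s(D_s-1)\ge0$, this tile satisfies
\[
v(w)\le\delta(A')-\delta(A)+\sum_{z\in A}v(z)-nd+O(1).
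\]
Let $A$ enter row $i$ and $A'$ leave it. The seam has $v=\delta(A^+)-\delta(A')+O(1)$, and $\delta(A^+)=\delta(A)+nd+O(1)$. Adding along the row gives
\[
v(\wt(\text{row}))\le\sum_{z\in A}v(z)+O(1)=\sum_{j\in J_i}k_j+O(1).
\]
These terms are canceled by $v\bigl(H(\kappa(U))/H(\lambda)\bigr)=-\sum_{a\ge1}d_a(U)k_a+O(1)$.
\end{proof}

\section{From windows to sites at arbitrary distances}\label{sec:far}

Because Theorem~\ref{thm:main2} keeps the variables $x_i$, the operators $T_i$ can spread a window around the ring. Define the \emph{height functions}
\[
h_c(p)=\#\{j\le p:\mu_j\ge c\}.
\]
They take finitely many values, so their joint $t$-moments determine their joint law. For a window $\alpha$ of length $s$, put
\[
\Gamma_\alpha(z_1,\dots,z_s)=\sum_{U\in\CWT_\lambda(\alpha)}\wt_t(U)\prod_{l=1}^sz_l^{|J_l|}\prod_{a=1}^N\binom n{k_a}^{-1}[u^{k_a-d_a(U)}]\frac{(1+u)^n}{\prod_{l=1}^s(1+uz_l)},
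\]
where $[u^k]$ extracts a coefficient.

Fix sites $1\le p_1\le\dots\le p_m\le n$ and letters $c_1,\dots,c_m$ in any order. Call $I=\{i_1<\dots<i_s\}\subseteq\{1,\dots,m\}$ \emph{admissible} if $p_{i_l}\ge l$ for all $l$. For a window $\alpha$ of length $s$, set
\[
g_I(\alpha)=t^{\#\{(l,j)\,:\ i_l<j\le m,\ \alpha_l\ge c_j\}}\prod_{l=1}^s\mathbf 1(\alpha_l\ge c_{i_l}).
\]

\begin{thm}\label{thm:moments}
Let $0<t<1$, and let $\Delta$ be a closed disc centered at $1$ with $0\notin\Delta$ and $t\Delta\cap\Delta=\emptyset$. In the stationary $\ASEP(\lambda)$,
\[
\mathbb E\prod_{j=1}^mt^{h_{c_j}(p_j)}=\sum_{I,\alpha}(-1)^sg_I(\alpha)\oint\!\cdots\!\oint\Gamma_\alpha(z)\prod_{l<l'}\frac{z_{l'}-z_l}{z_{l'}-tz_l}\prod_{l=1}^s\Bigl(\frac{z_l-t}{z_l-1}\Bigr)^{p_{i_l}}\frac{dz_l}{2\pi\mathrm i\,z_l}.
\]
The sum is over admissible $I$ and windows $\alpha$ of length $s=|I|$. All contours are $\partial\Delta$, and the term $I=\emptyset$ is $1$.
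\end{thm}

After merging letters we may take $N\le m$. The number of tableaux and of integrals is then bounded in terms of $m$, whatever the sites are.

\begin{proof}
Put $q=1$. For a function $g$ on states, write $\langle g\rangle=\sum_\mu g(\mu)F_\mu$. Let
\[
\Sigma_{l,p}=1+T_l+T_{l+1}T_l+\dots+T_{p-1}\cdots T_l,\qquad\Sigma_{l,l-1}=0.
\]

\emph{Reduction to windows.} Let $\eta_j=\mathbf 1(\mu_j\ge c)$. If $g$ is invariant under exchanging sites $j$ and $j+1$, then
\[
T_j\langle g\,\eta_j\rangle=\langle g\,t^{\eta_j}\eta_{j+1}\rangle.
\]
Indeed, the states with $\mu_j\ge c>\mu_{j+1}$ are exchanged by \eqref{eq:exchange}. For the states with both letters at least $c$, we use $T_j(F_\mu+F_{s_j\mu})=t(F_\mu+F_{s_j\mu})$. Iterating and telescoping, we find that if $g$ is invariant under permutations of the sites $l,\dots,p$, then
\begin{equation}\label{eq:spread}
\langle g\,t^{h_c(p)}\rangle=\langle g\,t^{h_c(l-1)}\rangle+(t-1)\Sigma_{l,p}\langle g\,t^{h_c(l-1)}\eta_l\rangle.
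\end{equation}

Apply \eqref{eq:spread} to the factors $t^{h_{c_j}(p_j)}$ in the order $j=1,\dots,m$. Each time, take $l-1$ to be the number of times the second term has been chosen so far. The invariance hypothesis holds: the factors already treated depend only on $\mu_1,\dots,\mu_{l-1}$, and the untreated ones are heights at sites at least $p_j$. If $I$ records the steps at which the second term is chosen, we get
\begin{equation}\label{eq:subsets}
\Bigl\langle\prod_jt^{h_{c_j}(p_j)}\Bigr\rangle=\sum_{I,\alpha}(t-1)^sg_I(\alpha)\,\Sigma_{1,p_{i_1}}\cdots\Sigma_{s,p_{i_s}}F^\lambda_\alpha,
\end{equation}
where only admissible $I$ occur.

\emph{The integrals.} Let all $x_j$ lie in the interior of $\Delta$. The identity
\[
T_j\frac{x_j}{z-x_j}=\frac{z-tx_j}{z-x_j}\cdot\frac{x_{j+1}}{z-x_{j+1}}
\]
telescopes to $(1-t)\Sigma_{l,p}\frac{x_l}{z-x_l}=\prod_{j=l}^p\frac{z-tx_j}{z-x_j}-1$. Let $\phi(z)$ be holomorphic on $\Delta$ and depend symmetrically on $x_l,\dots,x_p$. Cauchy's formula then gives
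\begin{equation}\label{eq:cauchy}
(1-t)\Sigma_{l,p}\,\phi(x_l)=\oint\phi(z)\prod_{j<l}\frac{z-x_j}{z-tx_j}\prod_{j=1}^p\frac{z-tx_j}{z-x_j}\,\frac{dz}{2\pi\mathrm i\,z}.
\end{equation}

Expand $F_\alpha^\lambda$ by Theorem~\ref{thm:main2} and \eqref{eq:q1}, and write
\[
e_k(x_{s+1},\dots,x_n)=[u^k]\frac{\prod_{j=1}^n(1+ux_j)}{\prod_{l=1}^s(1+ux_l)}.
\]
This presents $F_\alpha^\lambda$ as a polynomial in $x_1,\dots,x_s$ whose coefficients are symmetric in all $n$ variables. Apply \eqref{eq:cauchy} to \eqref{eq:subsets} for $l=s,s-1,\dots,1$. At each step the last product in \eqref{eq:cauchy} is symmetric in the variables moved by the remaining operators, because the $p_j$ are weakly increasing. The first product is holomorphic on $\Delta$ in each $x_j$, and in the later steps it produces the factors $(z_{l'}-z_l)/(z_{l'}-tz_l)$. Finally, set all $x_j=1$ and divide by $\prod_a\binom n{k_a}$.
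\end{proof}

\end{document}
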